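\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\co}{\mathbb C}
\newcommand{\fa}{\mathcal F}
\newcommand{\ma}{\mathcal M}
\newcommand{\conv}{\Longrightarrow}
\newcommand{\ee}{\mathbf e}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf Quasi-normality induced by linear\\[4pt] differential polynomials with few zeros}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

We prove that the meromorphic functions $f$ in a domain which satisfy
$$f^{(k)}\ne b\qquad\mbox{and}\qquad f^{(k)}\ne cf$$
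(with $k\ge1$ and constants $b,c\ne0$) form a quasi-normal family. Grahl and Nevo obtained this conclusion from the stronger assumption $|f^{(k)}|\ge C(1+|f|)$. More generally, we determine all finite systems of monic, possibly non-homogeneous linear differential polynomials with holomorphic coefficients for which a bound on the number of zeros forces quasi-normality. The proof combines rescaling with the theory of linear differential equations.

\section{Introduction and statement of results}

Marty's theorem characterizes normal families of meromorphic functions by local upper bounds for the spherical derivative $|f'|/(1+|f|^2)$. Grahl and Nevo \cite{GN12} discovered that a positive lower bound forces normality as well (see also \cite{St}). This led to the study of lower bounds for higher derivatives. Several of them yield only quasi-normality, so we begin by fixing the terminology.

A subset of a domain $D\subseteq\co$ is {\it discrete} in $D$ if it has no accumulation point in $D$. A family of functions meromorphic in $D$ is {\it quasi-normal} if each of its sequences has a subsequence that converges locally uniformly, in the spherical metric, outside a discrete subset of $D$. This subset may vary with the sequence. The symbol $\conv$ stands for locally uniform spherical convergence, $\ma(D)$ for the field of meromorphic functions in $D$, $Z_f$ for the zero set of $f$, and $\Delta(z_0,r)$ for the open disk of radius $r$ about $z_0$. In conditions imposed on the members of a family, $f\ne g$ means that $f-g$ has no zeros.

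The known results on lower bounds which concern us are the following.

\begin{known}\label{A}
Let $k>j\ge0$ be integers, $C>0$ and $\alpha\ge1$. Suppose that all $f\in\fa\subseteq\ma(D)$ satisfy
$$\frac{|f^{(k)}|}{1+|f^{(j)}|^\alpha}\ge C\qquad\mbox{in } D.$$
\begin{itemize}
\item[(a)] {\rm\cite{CNP}} If $\alpha>1$ and $j=0$, then $\fa$ is normal.
\item[(b)] {\rm\cite{BGN}} If $\alpha>1$, then $\fa$ is quasi-normal.
\item[(c)] {\rm(\cite{LNP} for $k=1$, \cite{GN18} for all $k$)} If $\alpha=1$ and $j=0$, then $\fa$ is quasi-normal.
\end{itemize}
\end{known}

For $\alpha=1$ and $j\ge1$ quasi-normality fails \cite{BGN}. Part (c) was later used to treat the reverse inequality \cite{GMN}.

In (c), the point $(f,f^{(k)})\in\co^2$ has to avoid a large open set. By contrast, the classical criteria in the tradition of Picard and Montel only exclude finitely many lines. An example is the next result.

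\begin{known}\label{B}
Let $k\ge1$, and let $\fa\subseteq\ma(D)$ consist of zero-free functions.
\begin{itemize}
\item[(a)] {\rm\cite{Gu}} If $f^{(k)}\ne1$ for all $f\in\fa$, then $\fa$ is normal.
\item[(b)] {\rm\cite{Ch}} If the number of distinct zeros of $f^{(k)}-1$ is bounded for $f\in\fa$, then $\fa$ is quasi-normal.
\end{itemize}
\end{known}

Theorem \ref{B} and its variants with exceptional functions (for example \cite{DFL}) depend on an assumption about the zeros of $f$ itself. No such assumption is available in Theorem \ref{A}. Nevertheless, two lines are enough there too.

\begin{thm}\label{T1}
Let $k\ge1$ and $b,c\in\co\setminus\{0\}$. Then the family of all $f\in\ma(D)$ with
$$f^{(k)}\ne b\qquad\mbox{and}\qquad f^{(k)}\ne cf\qquad\mbox{in } D$$
is quasi-normal.
\end{thm}

The choice $b=c=C/2$ gives Theorem \ref{A}\,(c). Normality cannot be expected, as the functions $nz^k$ in a small disk about $0$ show.

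Theorem \ref{T1} raises the question of exactly which linear conditions have this effect. Our main result answers it. Consider a system of $N\ge1$ linear differential polynomials
\begin{equation}\label{system}
P_i[f]:=L_i[f]-b_i,\qquad L_i[f]:=f^{(k_i)}+\sum_{j=0}^{k_i-1}a_{ij}f^{(j)}\qquad(i=1,\dots,N)
\end{equation}
of arbitrary orders $k_i\ge0$, with coefficients $a_{ij},b_i\in\ma(D)$.

\begin{definition}
The system (\ref{system}) is {\bf degenerate} if in some disk $\Delta\subseteq D$ one of the following holds.
\begin{itemize}
\item[(D1)] The equations $L_i[y]=0$ have a common holomorphic solution $y\not\equiv0$.
\item[(D2)] The equations $L_i[y]=b_i$ have a common holomorphic solution $y$.
\item[(D3)] There are holomorphic functions $a,b$, with $b-a$ zero-free, such that each $P_i[f]$ is one of the three expressions
$$f-a,\qquad f-b,\qquad (b-a)\Bigl(\frac{f-a}{b-a}\Bigr)'.$$
\end{itemize}
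\end{definition}

\begin{thm}\label{T2}
If the coefficients in (\ref{system}) are holomorphic in $D$, then the following statements are equivalent.
\begin{itemize}
\item[(i)] For every subdomain $D'\subseteq D$, a family $\fa\subseteq\ma(D')$ is quasi-normal whenever, on each compact subset of $D'$, the number of distinct zeros of $P_1[f],\dots,P_N[f]$ is bounded independently of $f\in\fa$.
\item[(ii)] For every disk $\Delta\subseteq D$, the family of all $f\in\ma(\Delta)$ for which $P_1[f],\dots,P_N[f]$ have no zeros is quasi-normal.
\item[(iii)] The system (\ref{system}) is not degenerate.
\end{itemize}
\end{thm}

Operators whose leading coefficient has zeros are covered by the next theorem, after division by that coefficient.

\begin{thm}\label{T3}
Theorem \ref{T2} remains true for meromorphic coefficients if the zeros in (i) are counted with multiplicity.
\end{thm}

We do not know whether multiplicities can be ignored in Theorem \ref{T3} too.

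Suppose that the $b_i$ are constants and $L_i=p_i(d/dz)$ with polynomials $p_i$. Then (D1) says that the $p_i$ have a common zero. If they have none, (D2) says that some constant solves all equations $L_i[y]=b_i$. In particular, Theorem \ref{T1} is false for $b=0$ and for $c=0$.

For differential inequalities we obtain the following criterion.

\begin{cor}\label{C4}
Let $L$ and $M$ be monic linear differential operators of orders $k>j\ge0$ with coefficients holomorphic in $D$, and let $C>0$. The inequality
\begin{equation}\label{ineq}
\frac{|L[f]|}{1+|M[f]|}\ge C
\end{equation}
defines a quasi-normal family in every subdomain of $D$ if and only if $L[y]=0$ and $M[y]=0$ have no common local solution $y\not\equiv0$.
\end{cor}

So Theorem \ref{A} fails for $\alpha=1$ and $j\ge1$ precisely because $y^{(k)}=0$ and $y^{(j)}=0$ share the solution $1$. For instance, $|f''-f|\ge C(1+|f'|)$ induces quasi-normality, while $|f''|\ge C(1+|f'|)$ does not.

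Systems containing a condition of order zero belong to the circle of ideas around Montel's theorem and Theorem \ref{B}. In special cases of this kind more than quasi-normality is known. The main novelty of Theorem \ref{T2} lies in the systems all of whose orders are positive. For a single function meromorphic in the plane, pairs of linear differential polynomials with few zeros were studied by Frank and Langley \cite{FL} and by Langley \cite{La06}. A related normality theorem, for the logarithmic derivatives of functions with $f\ne0$ and $f^{(k)}\ne0$, is due to Bergweiler and Langley \cite{BL}.

Two ideas in our proof come from \cite{GN18}. One is to divide the lower derivatives by the zero-free expression and to rescale the resulting holomorphic functions with a negative exponent. The other is the use of identity (\ref{leibniz}) below. Theorem \ref{A} itself is not used.

\section{Some lemmas}

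We start with the rescaling lemma of Zalcman and Pang; see \cite{Pa,Za}.

\begin{lem}\label{ZP}
Suppose that the zeros of the functions in $\fa\subseteq\ma(D)$ have multiplicity at least $\mu$, that their poles have multiplicity at least $\nu$, and that $-\nu<\alpha<\mu$. If $\fa$ fails to be normal at $z_0$, then there are $f_n\in\fa$, points $z_n\to z_0$ and positive numbers $\rho_n\to0$ such that
$\rho_n^{-\alpha}f_n(z_n+\rho_n\zeta)\conv g(\zeta)$ in $\co$, with a non-constant $g\in\ma(\co)$.
\end{lem}

In particular, every $\alpha\ge0$ is allowed for zero-free functions, and every $\alpha\le0$ for holomorphic ones. We also need two classical Picard type theorems.

\begin{lem}\label{HFL}
Let $g\in\ma(\co)$ be zero-free and $k\ge1$.
\begin{itemize}
\item[(a)] {\rm(Hayman \cite{Ha})} If $g^{(k)}$ omits a value in $\co\setminus\{0\}$, then $g$ is constant.
\item[(b)] {\rm(Frank \cite{Fr}, Langley \cite{La93})} If $k\ge2$ and $g^{(k)}$ is zero-free, then $g(z)=e^{\alpha z+\beta}$ or $g(z)=(\alpha z+\beta)^{-n}$, where $\alpha\ne0$ and $n$ is a positive integer.
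\end{itemize}
\end{lem}

The next two lemmas are elementary. In both, it suffices that on each relatively compact subdomain of $U$ the $n$-th term is defined and has the stated properties for large $n$.

\begin{lem}\label{Hur}
Let $E$ be a countable, relatively closed subset of a domain $U$. Suppose that each $\Phi_n\in\ma(U)$ has at most $q$ zeros, counted with multiplicity, and that $\Phi_n\conv\Phi$ in $U\setminus E$, where $\Phi\not\equiv0$ is holomorphic in $U\setminus E$. Then $\Phi$ extends meromorphically to $U$. If $q=0$, then $\Phi$ is zero-free and $1/\Phi_n\conv1/\Phi$ in $U$.
\end{lem}

\begin{proof}
Since $U\setminus E$ is connected, $Z_\Phi$ is countable. So each point of $U$ is the center of a disk $\Delta$ with $\overline\Delta\subset U$ whose boundary misses $E\cup Z_\Phi$. Let $\pi_n$ be the monic polynomial whose zeros are those of $\Phi_n$ in $\Delta$. Along a subsequence, $\pi_n$ tends to a monic polynomial $\pi$. The holomorphic functions $\pi_n/\Phi_n$ converge uniformly on $\partial\Delta$. Hence they converge in $\Delta$ to a holomorphic function $\Psi$, and $\Psi\Phi=\pi$ in $\Delta\setminus E$. Thus $\Phi=\pi/\Psi$. If $q=0$, then $\pi_n=1$ and no subsequence is needed.
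\end{proof}

\begin{lem}\label{ODE}
Let $A_n$ be square matrices of meromorphic functions in a domain $U$ with $A_n\conv A$ entrywise, where $A$ is holomorphic. Let $v_n\not\equiv0$ be meromorphic solutions of $v_n'=A_nv_n$. Then there are $c_n>0$ such that a subsequence of $\{v_n/c_n\}_n$ converges locally uniformly in $U$ to a holomorphic solution $v\not\equiv0$ of $v'=Av$.
\end{lem}

\begin{proof}
Where $A_n$ is holomorphic, the vector $v_n$ has neither poles nor zeros. Fix $z_*\in U$ and put $c_n:=\|v_n(z_*)\|$ for large $n$. Gronwall's inequality along paths starting at $z_*$ shows that $\{v_n/c_n\}_n$ is locally bounded. Now apply Montel's theorem.
\end{proof}

We need Hayman's theorem with a polynomial in place of the omitted value. This extension is known, but it can be derived quickly.

\begin{lem}\label{poly}
Let $d\ge1$, let $p\not\equiv0$ be a polynomial, and let $\Gamma\in\ma(\co)$ be zero-free. If $\Gamma^{(d)}+p$ is zero-free or vanishes identically, then $\Gamma$ and $p$ are constant.
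\end{lem}

\begin{proof}
If $\Gamma^{(d)}+p\equiv0$, then $\Gamma$ is a non-constant polynomial and has a zero. So $\Gamma^{(d)}+p$ is zero-free. Let $cz^\tau$ be the leading term of $p$, and put
$$\Gamma_n(z):=n^{-d-\tau}\Gamma(nz),\qquad p_n(z):=n^{-\tau}p(nz).$$
Then $\Gamma_n$ and $\Gamma_n^{(d)}+p_n$ are zero-free, and $p_n(z)\conv cz^\tau$.

Suppose that $\{\Gamma_n\}_n$ is not normal at some $z_0\ne0$. Lemma \ref{ZP} with $\alpha=d$ gives a non-constant limit $g$, which is zero-free by Hurwitz's theorem. Since $g$ is not a polynomial, Lemma \ref{Hur} shows that $g^{(d)}+cz_0^\tau$ is zero-free. This contradicts Lemma \ref{HFL}\,(a). Hence $\{\Gamma_n\}_n$ is normal in $\co\setminus\{0\}$.

The functions $1/\Gamma_n$ are entire, and
$\max_{|z|=1}|1/\Gamma_n|=n^{d+\tau}\max_{|z|=n}|1/\Gamma|\to\infty$.
It follows that $\Gamma_n\conv0$ in $\co\setminus\{0\}$. Therefore $\Gamma_n^{(d)}+p_n$ tends to $cz^\tau$ uniformly on the unit circle. By the argument principle, for large $n$ its number of poles in the unit disk equals $-\tau$. So $\tau=0$ and $\Gamma$ is entire. Finally, $\max_{|z|=n}|\Gamma|=o(n^d)$. Thus $\Gamma$ is a zero-free polynomial, that is, a constant.
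\end{proof}

The following estimate will allow us to pass from one bounded quotient to all the others. Note that nothing is assumed about the size of $\phi$.

\begin{lem}\label{chain}
For every $s\ge2$ and $B>0$ there is a constant $C$ with the following property. Let $0<r\le1$. In $\Delta(z_0,r)$, let $\phi$ be meromorphic, and let $w_0,\dots,w_s$ and $\alpha_j,\beta_j$ $(0\le j<s)$ be holomorphic functions with $|w_0|,|\alpha_j|,|\beta_j|\le B$ and
\begin{equation}\label{chaineq}
w_j'+\phi w_j=w_{j+1}+\beta_j\quad(0\le j<s),\qquad w_s=\sum_{j=0}^{s-1}\alpha_jw_j .
\end{equation}
Then $|w_j(z_0)|\le Cr^{-j}$ for $0\le j<s$.
\end{lem}

\begin{proof}
We may take $z_0=0$. Suppose that there is no such $C$. Then there is a sequence of such data, indexed by $n$, for which the functions $\mu_n:=\max_{1\le j<s}|w_{j,n}|^{1/j}$ satisfy $r_n\mu_n(0)\to\infty$. As in the proof of Zalcman's lemma, let $z_n$ maximize $(r_n/2-|z|)\mu_n(z)$ on $|z|\le r_n/2$, and put
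$$\rho_n:=1/\mu_n(z_n),\qquad R_n:=(r_n/2-|z_n|)/\rho_n .$$
Then $R_n\to\infty$, $\rho_n\to0$, and
$$\rho_n\mu_n(z_n+\rho_n\zeta)\le(1-|\zeta|/R_n)^{-1}\qquad\mbox{for } |\zeta|<R_n.$$

Let $g_{j,n}(\zeta):=\rho_n^jw_{j,n}(z_n+\rho_n\zeta)$. By the theorems of Montel and Liouville we may assume that $g_{j,n}\conv c_j$ in $\co$ for $0\le j<s$, with constants $c_j$ such that $\max_{1\le j<s}|c_j|=1$. The last equation in (\ref{chaineq}) gives $g_{s,n}\conv0=:c_s$. With $\psi_n(\zeta):=\rho_n\phi_n(z_n+\rho_n\zeta)$, the other equations become
$$g_{j,n}'+\psi_ng_{j,n}=g_{j+1,n}+O(\rho_n)\qquad(0\le j<s).$$
Let $J$ be the largest index with $c_J\ne0$, so that $1\le J<s$. The equation for $j=J$ shows that $\psi_n\conv0$. The equation for $j=J-1$ then gives $c_J=0$, a contradiction.
\end{proof}

\medskip
We now bring the system (\ref{system}) into a form suitable for rescaling. Its coefficients may be meromorphic; a point at which all of them are holomorphic is called {\it regular}. We number the $P_i$ so that $m:=k_1$ is the smallest order.

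By a {\it pair} $(y,\lambda)$ we mean a function $y$, meromorphic in a subdomain of $D$, together with a constant $\lambda\in\co$. To a pair we attach
$$F_i:=L_i[y]-\lambda b_i,\qquad G:=F_1,\qquad v:=(\lambda,y,y',\dots,y^{(m-1)})^{T}.$$
For the pair $(f,1)$ we have $F_i=P_i[f]$. The equations $\lambda'=0$ and $y^{(m)}=\lambda b_1-\sum_{j<m}a_{1j}y^{(j)}+G$ can be written as
\begin{equation}\label{first}
v'=Av+G\ee,\qquad \ee:=(0,\dots,0,1)^T,
\end{equation}
with an $(m+1)\times(m+1)$ matrix $A$. If $m=0$, then $v=(\lambda)$, and we set $A:=0$ and $\ee:=0$ instead.

Division with remainder gives $L_i=K_i\circ L_1+R_i$, where $K_i$ is monic of order $d_i:=k_i-m$ and $R_i$ has order less than $m$. (An operator of negative order is zero.) Hence
\begin{equation}\label{division}
F_i=K_i[G]+T_i,\qquad T_i:=R_i[y]+\lambda\,(K_i[b_1]-b_i)=\ell_iv
\end{equation}
with a row vector $\ell_i$. Define
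$$\ell_{i,0}:=\ell_i,\qquad \ell_{i,j+1}:=\ell_{i,j}'+\ell_{i,j}A .$$
By (\ref{first}), $(\ell_{i,j}v)'=\ell_{i,j+1}v+(\ell_{i,j}\ee)G$. Induction yields
\begin{equation}\label{Tj}
T_i^{(j)}=\ell_{i,j}v+Q_{i,j}[G],
\end{equation}
where $Q_{i,j}$ is a linear differential operator of order less than $j$. The objects $A$, $K_i$, $\ell_{i,j}$ and $Q_{i,j}$ do not depend on the pair. Their entries and coefficients lie in $\ma(D)$ and are holomorphic at regular points.

Let $z_0$ be regular. The ring of holomorphic germs at $z_0$ is Noetherian, so the increasing chain of modules generated by $\ell_{i,0},\dots,\ell_{i,j}$ becomes stationary. Thus, for every sufficiently large $s\ge2$, there are functions $\alpha_{ij}$ holomorphic near $z_0$ with
\begin{equation}\label{relation}
\ell_{i,s}=\sum_{j=0}^{s-1}\alpha_{ij}\ell_{i,j}\qquad(i=1,\dots,N).
\end{equation}
We call a disk $U$ {\it admissible} if $\overline U\subset D$ consists of regular points and (\ref{relation}) holds for some $s\ge2$ with $\alpha_{ij}$ holomorphic on $\overline U$.

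If $G\not\equiv0$, we finally put
$$h:=\frac vG,\qquad \eta_i:=\frac{T_i}G=\ell_ih .$$
These functions are holomorphic at every regular point which is not a zero of $G$. Indeed, a pole of $y$ of order $\nu$ is a pole of $G$ of order $\nu+m$, and hence a zero of $h$. From (\ref{first}) we see that, in an admissible disk and for each $i$, the equations (\ref{chaineq}) are satisfied by
\begin{equation}\label{wj}
w_j=\ell_{i,j}h,\qquad \phi=G'/G,\qquad \alpha_j=\alpha_{ij},\qquad\beta_j=\ell_{i,j}\ee .
\end{equation}

The next lemma is a form of the observability criterion from linear control theory.

\begin{lem}\label{span}
If neither (D1) nor (D2) holds in any disk, then among the $\ell_{i,j}$ there are $m+1$ vectors whose determinant $W$ does not vanish identically.
\end{lem}

\begin{proof}
Otherwise the $\ell_{i,j}$ span a space of dimension at most $m$ over $\ma(D)$. Choose a basis of this space among the $\ell_{i,j}$, and let $Y$ be the matrix with these rows. Then $Y'+YA=XY$ for some meromorphic matrix $X$. In a disk of regular points where $X$ is holomorphic, choose a solution $v\not\equiv0$ of $v'=Av$ with $Yv=0$ at the center. From $(Yv)'=XYv$ we get $Yv\equiv0$, so $\ell_iv\equiv0$ for all $i$. (If all $\ell_i$ vanish, any solution $v\not\equiv0$ will do.)

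The vector $v$ belongs to a pair $(y,\lambda)\ne(0,0)$ with $G\equiv0$; for $m=0$ take $y=\lambda b_1$. By (\ref{division}), all $F_i$ vanish identically. This gives (D1) if $\lambda=0$ and (D2) if $\lambda\ne0$.
\end{proof}

The central step is that the remainders $T_i$, divided by $G$, always form a normal family.

\begin{lem}\label{key}
Let $U$ be an admissible disk and let $k_i\ge1$. Consider all disks $\Delta(w,r)\subseteq U$ and all pairs in $\Delta(w,r)$ for which $G$ and $F_i$ are zero-free. Then the corresponding functions
$$\zeta\mapsto r^{d_i}\eta_i(w+r\zeta)$$
form a normal family in the unit disk.
\end{lem}

\begin{proof}
We drop the index $i$ and suppose that the family is not normal. Its members are holomorphic, so Lemma \ref{ZP} applies with $\alpha=-d$. It yields pairs $(y_n,\lambda_n)$, points $z_n$, and numbers $\rho_n\to0$ and $\sigma_n\to\infty$ with the following properties. The associated functions $G_n$ and $F_n$ are zero-free in $\Delta(z_n,\sigma_n\rho_n)\subseteq U$, and
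$$H_n(\zeta):=\rho_n^d\,\eta_n(z_n+\rho_n\zeta)\conv H(\zeta)\qquad\mbox{in }\co,$$
where $H$ is entire and non-constant.

By (\ref{Tj}) and (\ref{relation}), every pair satisfies
$$T^{(s)}=\sum_{j=0}^{s-1}\bigl(\alpha_jT^{(j)}+q_jG^{(j)}\bigr)$$
with fixed functions $\alpha_j,q_j$ that are holomorphic on $\overline U$. Put $t_n(\zeta):=T_n(z_n+\rho_n\zeta)$. For large $n$ we have $t_n\not\equiv0$ and $G_n(z_n+\rho_n\zeta)=\rho_n^dt_n(\zeta)/H_n(\zeta)$. Therefore
$$t_n^{(s)}=\sum_{j=0}^{s-1}\rho_n^{s-j}\Bigl(\alpha_j\,t_n^{(j)}+\rho_n^d\,q_j\Bigl(\frac{t_n}{H_n}\Bigr)^{(j)}\Bigr),$$
where $\alpha_j$ and $q_j$ are evaluated at $z_n+\rho_n\zeta$. This is a homogeneous linear equation of order $s$ for $t_n$. Its lower order coefficients tend to $0$ locally uniformly in $\co\setminus Z_H$. Apply Lemma \ref{ODE} to $(t_n,t_n',\dots,t_n^{(s-1)})^T$. After passing to a subsequence, we find $c_n>0$ and a polynomial $p\not\equiv0$ with $t_n/c_n\conv p$ in $\co\setminus Z_H$. In this domain we then have
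$$\Gamma_n(\zeta):=\frac{G_n(z_n+\rho_n\zeta)}{c_n\rho_n^d}\conv\Gamma(\zeta):=\frac{p(\zeta)}{H(\zeta)} .$$
Since $K$ is monic of order $d$, (\ref{division}) also gives
$$\frac{F_n(z_n+\rho_n\zeta)}{c_n}\conv\Gamma^{(d)}(\zeta)+p(\zeta)\qquad\mbox{in }\co\setminus Z_H.$$
By Lemma \ref{Hur}, $\Gamma$ is zero-free, $1/\Gamma_n\conv H/p$ in the whole plane, and $\Gamma^{(d)}+p$ is zero-free or vanishes identically.

If $d\ge1$, Lemma \ref{poly} shows that $\Gamma$ and $p$ are constant. Then $H$ is constant, a contradiction.

If $d=0$, then $m=k_i\ge1$, so all poles of $G_n$ are multiple. By Hurwitz's theorem all zeros of $H/p$ are multiple. Hence $H$ has only finitely many simple zeros. Moreover, $1+\eta_n=F_n/G_n$ is zero-free, because $\eta_n$ vanishes at the poles of $y_n$. So $H$ omits $-1$ and is transcendental. In the usual notation of Nevanlinna theory, the second main theorem for the values $0,-1,\infty$ gives
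$$T(r,H)\le\overline N(r,1/H)+S(r,H)\le\tfrac12T(r,H)+O(\log r)+S(r,H).$$
This is again a contradiction.
\end{proof}

Lemmas \ref{chain} and \ref{key} are uniform in the radius. They therefore also give an analogue of the great Picard theorem, which will let us ignore multiplicities in Theorem \ref{T2}.

\begin{lem}\label{picard}
Suppose that $m\ge1$ and that the system is not degenerate. Let $(y,\lambda)$ be a pair in a punctured neighborhood of a regular point $z_0$ such that all $F_i$ are zero-free. Then $h$ extends meromorphically to $z_0$.
\end{lem}

\begin{proof}
Let $z_0=0$ and fix $i$. Apply Lemma \ref{key} to the disks $\Delta(tz_1,t/4)$ with $1/2<|z_1|<2$ and small $t>0$. It shows that the functions $z\mapsto t^{d_i}\eta_i(tz)$ form a normal family in the annulus $1/2<|z|<2$. If they tend to $\infty$ uniformly on the unit circle as $t\to0$, then $\eta_i$ has a pole at $0$. Otherwise they are uniformly bounded on this circle along some sequence $t_n\to0$, and $z^{d_i}\eta_i(z)$ is bounded near $0$ by the maximum principle. In both cases there is an integer $\nu\ge0$ such that $z^\nu\eta_i(z)$ is bounded near $0$.

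The equations (\ref{chaineq}) remain valid if in (\ref{wj}) we multiply $w_j$ and $\beta_j$ by $z^\nu$ and replace $\phi$ by $\phi-\nu/z$. Lemma \ref{chain}, used in the disks $\Delta(z,|z|)$, gives $\ell_{i,j}h=O(|z|^{-\nu-j})$ for $j<s$. Since $s$ may be taken arbitrarily large, all $\ell_{i,j}h$ are meromorphic at $0$. By Lemma \ref{span} and Cramer's rule, so is $h$.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

We treat both theorems together. The implication from (i) to (ii) is trivial.

\medskip
\noindent{\bf (ii) implies (iii).} Suppose that the system is degenerate. Choose a disk $\Delta=\Delta(z_0,r)$ whose closure consists of regular points and lies in the disk where (D1), (D2) or (D3) holds. Put $x_n(z):=e^{n(z-z_0)}$, and let $I$ be the vertical diameter of $\Delta$. For a function $u$ that is holomorphic and zero-free on $\overline\Delta$ we have, uniformly in $\Delta$,
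\begin{equation}\label{asym}
L_i[ux_n]=n^{k_i}ux_n\,(1+O(1/n)).
\end{equation}

If (D1) holds, we may assume that $y$ is zero-free on $\overline\Delta$, and we set
\begin{equation}\label{ex1}
f_n:=e^{2nr}y\,(x_n-1).
\end{equation}
By (\ref{asym}), $P_i[f_n]=e^{2nr}L_i[yx_n]-b_i$ tends to $\infty$ uniformly in $\Delta$. Each point of $I$ is a limit of zeros of the $f_n$, whereas $f_n\conv\infty$ in $\Delta\setminus I$.

If (D2) holds, we set $f_n:=y+x_n$. Then $P_i[f_n]=L_i[x_n]$ is zero-free for large $n$. The $f_n$ tend to $y$ on the left of $I$ and to $\infty$ on the right.

If (D3) holds, we set $f_n:=a+(b-a)/(1+x_n)$. All three expressions in (D3) are zero-free. The $f_n$ tend to $b$ on the left of $I$ and to $a$ on the right.

In each case no subsequence converges uniformly near any point of $I$. So (ii) fails.

\medskip
\noindent{\bf (iii) implies (i).} The system remains non-degenerate in subdomains, so we may assume that $D'=D$. Let $\{f_n\}_n$ be a sequence in $\fa$. We shall pass to subsequences without changing the notation.

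By the bound on the number of zeros and a diagonal argument, we may assume that there is a discrete subset $S$ of $D$ with the following property: for large $n$, a given compact subset of
$$\Omega:=D\setminus S$$
contains no zero of any $P_i[f_n]$. We add to $S$ the non-regular points and the zeros of the determinant $W$ from Lemma \ref{span}. The quantities attached to the pair $(f_n,1)$ are denoted by $v_n$, $G_n$, $h_n$ and $\eta_{i,n}$. By Lemma \ref{key},
\begin{equation}\label{etanormal}
\{\eta_{i,n}\}_n\ \mbox{ is normal in $\Omega$ whenever } k_i\ge1.
\end{equation}

\medskip
\noindent{\bf Case 1:} $m=0$. We show that $\{f_n\}_n$ is normal in $\Omega$, after a further enlargement of $S$ by a discrete set.

\medskip
\noindent{\bf Case 1.1:} There are $i,j$ with $k_i\ge1$, $k_j=0$ and $P_i[b_j]\not\equiv0$.

Renumbering, we may assume that $j=1$. Then $\eta_{i,n}=P_i[b_1]/(f_n-b_1)$. Once the zeros of $P_i[b_1]$ have been added to $S$, the assertion follows from (\ref{etanormal}).

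\medskip
\noindent{\bf Case 1.2:} $P_i[b_j]\equiv0$ whenever $k_i\ge1$ and $k_j=0$.

Since (D2) fails, $P_j[b_1]\not\equiv0$ for some $j$, and necessarily $k_j=0$. Put $a:=b_1$ and $b:=b_j$, and add the zeros of $b-a\not\equiv0$ to $S$. We substitute $g=(f-a)/(b-a)$. A first order $P_i[f]$ then takes the form $(b-a)(g'+\alpha g+\beta)$. It vanishes for $g\equiv0$ and for $g\equiv1$, so $\alpha\equiv\beta\equiv0$. Since (D3) fails, there is therefore an index $i$ such that either $k_i\ge2$, or $k_i=0$ and $\omega:=(b_i-a)/(b-a)$ is neither $\equiv0$ nor $\equiv1$. In the second situation we add the zeros of $\omega$ and of $\omega-1$ to $S$.

Suppose that the sequence of the functions $g_n:=(f_n-a)/(b-a)$ is not normal at some $z_0\in\Omega$. By Lemma \ref{ZP} we may assume that $g_n(z_n+\rho_n\zeta)\conv g(\zeta)$, where $z_n\to z_0$, $\rho_n\to0$, and $g$ is non-constant. By Hurwitz's theorem, $g$ omits $0$ and $1$. If $k_i=0$, then $g$ also omits $\omega(z_0)$, contrary to Picard's theorem. If $k:=k_i\ge2$, then
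$$\rho_n^k\,\frac{P_i[f_n]}{b-a}(z_n+\rho_n\zeta)\conv g^{(k)}(\zeta)$$
outside the poles of $g$. Since $g$ is not a polynomial, Lemma \ref{Hur} shows that $g^{(k)}$ is zero-free. But the functions listed in Lemma \ref{HFL}\,(b) all take the value $1$. This contradiction shows that $\{g_n\}_n$, and with it $\{f_n\}_n$, is normal in $\Omega$.

\medskip
\noindent{\bf Case 2:} $m\ge1$. By (\ref{etanormal}) we may assume that each sequence $\{\eta_{i,n}\}_n$ converges in $\Omega$ to a holomorphic function or to $\infty$.

Suppose that all these limits are holomorphic. Then (\ref{wj}) and Lemma \ref{chain}, with $s$ as large as we wish, show that each sequence $\{\ell_{i,j}h_n\}_n$ is locally bounded in $\Omega$. As $W$ has no zeros in $\Omega$, the sequence $\{h_n\}_n$ is locally bounded too, and we may assume that it converges. Thus one of the following three cases occurs.

\medskip
\noindent{\bf Case 2.1:} $h_n\conv0$ in $\Omega$.

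Put $u_n:=1/G_n$. By assumption, $u_n\conv0$ and $f_n^{(j)}u_n\conv0$ for $0\le j<m$. The definition of $G_n$ then gives $f_n^{(m)}u_n\conv1$. We claim that $f_n\conv\infty$ in $\Omega$.

If not, then along a subsequence there are points $z_n$ in a compact subset of $\Omega$ for which the values $f_n(z_n)$ are bounded. The functions $g_n:=f_n-f_n(z_n)$ also satisfy $g_n^{(j)}u_n\conv0$ for $j<m$ and $g_n^{(m)}u_n\conv1$. Now we use the inverted Leibniz formula
\begin{equation}\label{leibniz}
g_n\,u_n^{(m)}=\sum_{j=0}^m(-1)^j\binom mj\bigl(g_n^{(j)}u_n\bigr)^{(m-j)} ,
\end{equation}
which follows by induction from $gu'=(gu)'-g'u$. By Weierstrass' theorem its right-hand side tends to $(-1)^m$ locally uniformly in $\Omega$. Its left-hand side vanishes at $z_n$, because $u_n$ is holomorphic there. This contradiction proves the claim and settles Case 2.1.

\medskip
\noindent{\bf Case 2.2:} $\eta_{i,n}\conv\infty$ in $\Omega$ for some $i$.

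Here $G_n=\ell_iv_n/\eta_{i,n}$, so (\ref{first}) becomes
$$v_n'=\Bigl(A+\frac{\ee\,\ell_i}{\eta_{i,n}}\Bigr)v_n .$$
The matrices in this equation converge to $A$ in $\Omega$. We put $Z:=\emptyset$.

\medskip
\noindent{\bf Case 2.3:} $h_n\conv h$ in $\Omega$, where $h\not\equiv0$ is holomorphic.

Choose a constant row vector $\ell$ with $\ell h\not\equiv0$, and let $Z$ be the zero set of $\ell h$ in $\Omega$. Here $G_n=\ell v_n/(\ell h_n)$, so (\ref{first}) becomes
$$v_n'=\Bigl(A+\frac{\ee\,\ell}{\ell h_n}\Bigr)v_n .$$
The matrices in this equation converge to a holomorphic matrix in $\Omega\setminus Z$.

\medskip
We complete Cases 2.2 and 2.3 together. By Lemma \ref{ODE} we may assume that $v_n/c_n\conv v\not\equiv0$ in $\Omega\setminus Z$. The vector $v$ belongs to the pair $(y,\lambda)$ with
$$\lambda=\lim_{n\to\infty}1/c_n,\qquad y=\lim_{n\to\infty}f_n/c_n .$$
From now on $F_i$, $G$ and $T_i$ refer to this pair. Then $P_i[f_n]/c_n\conv F_i$ in $\Omega\setminus Z$.

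In Case 2.2, $y$ is holomorphic in $\Omega$ and $G\equiv0$. In Case 2.3 we have $v=Gh$, so $G\not\equiv0$. By Lemma \ref{Hur}, $G$ then extends to a zero-free meromorphic function in $\Omega$. Hence $y$, which is a component of $Gh$, is meromorphic in $\Omega$, and $h$ is the quotient $v/G$ attached to $(y,\lambda)$.

If $\lambda\ne0$, then $f_n\conv y/\lambda$ outside $E:=S\cup Z$. If $\lambda=0$, then $y\not\equiv0$, and $f_n\conv\infty$ outside $E:=S\cup Z\cup Z_y$. The set $E$ has no accumulation point in $\Omega$. It remains to exclude accumulation at the points of $S$.

\medskip
\noindent{\bf Claim.} Let $z_0\in S$. Then $y$ extends meromorphically to $z_0$, or we are in Case 2.3 and $h$ extends meromorphically to $z_0$.

\medskip
\noindent{\bf Proof of the Claim.} In the situation of Theorem \ref{T2}, the point $z_0$ is regular. If some $F_i$ vanishes identically, then $y$ solves the equation $L_i[y]=\lambda b_i$. This equation has no singularity at $z_0$, so $y$ extends holomorphically. Otherwise we are in Case 2.3, all $F_i$ are zero-free in $\Omega$ by Lemma \ref{Hur}, and Lemma \ref{picard} applies.

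In the situation of Theorem \ref{T3}, we apply Lemma \ref{Hur} to $P_i[f_n]/c_n$ in a small disk about $z_0$. The exceptional set consists of $z_0$ and the points of $Z$ in this disk, so it is countable and relatively closed. We find that each $F_i$ vanishes identically or extends meromorphically to $z_0$. By (\ref{division}) and (\ref{Tj}), all $T_i$ and all $\ell_{i,j}v$ are meromorphic at $z_0$. By Lemma \ref{span} and Cramer's rule, so is $v$, and hence $y$. \hfill$\square$

\medskip
In Case 2.2 we have $Z=\emptyset$, and the Claim shows that the zeros of $y$ do not accumulate at $z_0$ unless $y\equiv0$. In Case 2.3 the Claim shows that $h=v/G$ is always meromorphic at $z_0$, so $Z$ does not accumulate there. Since $G$ is zero-free in $\Omega$, the zeros of $y$ are zeros of the component $y/G$ of $h$. So they do not accumulate at $z_0$ either, unless $y\equiv0$.

Thus $E$ is discrete in $D$, and Theorems \ref{T2} and \ref{T3} are proved. \hfill$\blacksquare$

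\section{Proof of Theorem \ref{T1} and Corollary \ref{C4}}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $P_1[f]=f^{(k)}-b$ and $P_2[f]=f^{(k)}-cf$. Suppose that $y^{(k)}=\lambda b$ and $y^{(k)}=cy$ with $\lambda\in\{0,1\}$. Then $y=\lambda b/c$ is constant, so $\lambda b=y^{(k)}=0$. Hence $\lambda=0$ and $y\equiv0$, which excludes (D1) and (D2). Condition (D3) fails because $P_1$ and $P_2$ are distinct and both have positive order. So Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
If $f$ satisfies (\ref{ineq}), then
$$L[f],\qquad L[f]-\tfrac C2,\qquad L[f]-\tfrac C2M[f]$$
have no zeros. These are distinct monic differential polynomials of order $k\ge1$, so (D3) fails. The first two of them exclude (D2). Condition (D1) means that $L[y]=0$ and $M[y]=0$ have a common solution $y\not\equiv0$. If there is none, Theorem \ref{T2} gives quasi-normality.

Conversely, let $y\not\equiv0$ be a common solution, and consider the functions (\ref{ex1}) in a disk $\Delta$ chosen as there. We have seen that they do not form a quasi-normal family. Since $e^{2nr}|x_n|\ge1$ in $\Delta$, formula (\ref{asym}) for $L$ and for $M$ shows that
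$$\frac{|L[f_n]|}{1+|M[f_n]|}\ge\delta\,n^{k-j}\qquad\mbox{in }\Delta$$
for some $\delta>0$ and all large $n$. So (\ref{ineq}) holds for all large $n$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGN} Bar, R.; Grahl, J.; Nevo, S.: Differential inequalities and quasi-normal families, Anal. Math. Phys. {\bf 4} (2014), 63--71.

\bibitem{BL} Bergweiler, W.; Langley, J.\,K.: Nonvanishing derivatives and normal families, J. Anal. Math. {\bf 91} (2003), 353--367.

\bibitem{Ch} Chang, J.: Normality and quasinormality of zero-free meromorphic functions, Acta Math. Sin. (Engl. Ser.) {\bf 28} (2012), 707--716.

\bibitem{CNP} Chen, Q.; Nevo, S.; Pang, X.-C.: A general differential inequality of the $k$th derivative that leads to normality, Ann. Acad. Sci. Fenn. Math. {\bf 38} (2013), 691--695.

\bibitem{DFL} Deng, B.; Fang, M.; Liu, D.: Normal families of zero-free meromorphic functions, J. Aust. Math. Soc. {\bf 91} (2011), 313--322.

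\bibitem{Fr} Frank, G.: Eine Vermutung von Hayman \"uber Nullstellen meromorpher Funktionen, Math. Z. {\bf 149} (1976), 29--36.

\bibitem{FL} Frank, G.; Langley, J.\,K.: On the zeros of pairs of linear differential polynomials, Ann. Acad. Sci. Fenn. Math. {\bf 24} (1999), 409--436.

\bibitem{GMN} Grahl, J.; Manket, T.; Nevo, S.: Differential inequalities and a Marty-type criterion for quasi-normality, arXiv:1609.06081.

\bibitem{GN12} Grahl, J.; Nevo, S.: Spherical derivatives and normal families, J. Anal. Math. {\bf 117} (2012), 119--128.

\bibitem{GN18} Grahl, J.; Nevo, S.: Quasi-normality induced by differential inequalities, Bull. London Math. Soc. {\bf 50} (2018), 73--84; arXiv:1608.04947.

\bibitem{Gu} Gu, Y.: Un crit\`ere de normalit\'e des familles de fonctions m\'eromorphes, Sci. Sinica, Special Issue {\bf 1} (1979), 267--274.

\bibitem{Ha} Hayman, W.\,K.: Picard values of meromorphic functions and their derivatives, Ann. of Math. (2) {\bf 70} (1959), 9--42.

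\bibitem{La93} Langley, J.\,K.: Proof of a conjecture of Hayman concerning $f$ and $f''$, J. London Math. Soc. (2) {\bf 48} (1993), 500--514.

\bibitem{La06} Langley, J.\,K.: Pairs of non-homogeneous linear differential polynomials, Proc. Roy. Soc. Edinburgh Sect. A {\bf 136} (2006), 785--794.

\bibitem{LNP} Liu, X.\,J.; Nevo, S.; Pang, X.-C.: Differential inequalities, normality and quasi-normality, Acta Math. Sin. (Engl. Ser.) {\bf 30} (2014), 277--282.

\bibitem{Pa} Pang, X.-C.: Bloch's principle and normal criterion, Sci. China Ser. A {\bf 32} (1989), 782--791.

\bibitem{St} Steinmetz, N.: Normal families and linear differential equations, J. Anal. Math. {\bf 117} (2012), 129--132.

\bibitem{Za} Zalcman, L.: Normal families: new perspectives, Bull. Amer. Math. Soc. {\bf 35} (1998), 215--230.

\end{thebibliography}

\end{document}
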